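\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title[Stability of graph $C^*$-algebras by counting paths]{Stability of graph $\boldsymbol{C^*}$-algebras by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Tomforde's characterization of the countable graphs whose $C^*$-algebras are stable. The proof rests on one inequality between numbers of paths. When the inequality fails, normalized matrix traces produce a tracial state. When it holds, it gives the required comparison of vertex projections and excludes bounded graph traces. We use neither the ideal structure of graph algebras nor any earlier criterion for stability.
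\end{abstract}

\maketitle

\section{Introduction}

The algebras of Cuntz and Krieger \cite{CK} were extended to locally finite directed graphs in \cite{KPRR}, and to arbitrary countable graphs in \cite{FLR}. Much of the subsequent theory asks how a property of the algebra $C^*(G)$ can be read from the graph $G$. The property that concerns us is stability, meaning that $C^*(G) \cong C^*(G) \otimes \K$, where $\K$ is the algebra of compact operators on $\ell^2(\N)$.

Blackadar showed that an AF-algebra is stable exactly when it has no nonzero bounded trace \cite{Bla}, and Hjelmborg and R\o rdam later found a criterion valid for all $\sigma$-unital $C^*$-algebras \cite{HR}. From these results Hjelmborg obtained a characterization of stability for locally finite graphs without sinks \cite[Theorem~2.14]{Hje}. The general case is due to Tomforde \cite[Theorem~3.2]{Tom}, whose six equivalent conditions are restated in Theorem~\ref{main}.

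Tomforde's proof passes to a quotient of $C^*(G)$, identifies it as a graph algebra \cite{BHRS}, and recognizes it as AF \cite{DT}. Blackadar's theorem gives a comparison of projections in the quotient, which is lifted by \cite[Lemma~2.6]{Hje}, and the Hjelmborg--R\o rdam criterion finishes the argument. A second quotient and the results of \cite{TomK} are needed to turn graph traces into tracial states. The later versions for Leavitt path algebras, \cite[Proposition~6.7]{APS} and \cite[Lemmas~4.3 and~4.4]{LR}, also compare in a quotient and then lift. A more general approach to stability, through comparison in the Cuntz semigroup, is developed in \cite{OPR}.

In \S\ref{stability-sec} we prove the full theorem without any of these results. Given a finite set $V$ of vertices, we follow paths until they leave a large finite set. Lemma~\ref{count} says that, among the paths which stop at a given left finite vertex, at most half begin in $V$. Otherwise the matrix algebras indexed by these paths would yield a tracial state. The comparison of projections and the absence of bounded graph traces both follow from this count. In particular, no comparison has to be lifted from a quotient, and no graph trace has to be extended to the algebra. In \S\ref{counting-sec} we record the count as a test for stability and illustrate it.

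Several ingredients are borrowed. Taking limits of normalized matrix traces is the classical way to obtain traces on AF-algebras, and Lemma~\ref{count} is a combinatorial counterpart of Blackadar's theorem. The expansion of vertex projections along paths, the treatment of left infinite vertices, and the unital quotient attached to a left finite loop come from \cite{Hje} and \cite{Tom}. The last step is the Eilenberg swindle, applied in the spirit of Brown's stable isomorphism theorem \cite{Bro}. Our contribution is to run the counting argument directly in $G$, where it replaces both passages to AF quotients.

\section{Preliminaries}

A \emph{graph} $G=(G^0,G^1,r,s)$ has countably many vertices and edges. A vertex $v$ is \emph{regular} if $0<|s^{-1}(v)|<\infty$, and \emph{singular} otherwise. A \emph{path} is a vertex or a finite sequence of edges $\alpha=\alpha_1\ldots\alpha_n$ with $r(\alpha_i)=s(\alpha_{i+1})$. A \emph{loop} is a path of positive length with $s(\alpha)=r(\alpha)$. We write $v\geq w$ when some path leads from $v$ to $w$.

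A \emph{Cuntz--Krieger $G$-family} consists of mutually orthogonal projections $p_v$, $v\in G^0$, and partial isometries $s_e$, $e\in G^1$, with mutually orthogonal ranges, such that
\begin{enumerate}
\item[(CK1)] $s_e^*s_e=p_{r(e)}$ for each edge $e$;
\item[(CK2)] $s_es_e^*\leq p_{s(e)}$ for each edge $e$;
\item[(CK3)] $p_v=\sum_{s(e)=v}s_es_e^*$ for each regular vertex $v$.
\end{enumerate}
The universal such family generates $C^*(G)$, and its projections $p_v$ are nonzero \cite{FLR}. For finite $V\subseteq G^0$ put $p_V:=\sum_{v\in V}p_v$. These projections form an approximate unit, so $C^*(G)$ is unital when $G^0$ is finite.

\begin{definition}
A \emph{graph trace} is a function $g:G^0\to[0,\infty)$ with $g(v)\geq\sum_{s(e)=v}g(r(e))$ at every vertex, and with equality at regular vertices. It is \emph{bounded} if $\|g\|:=\sum_v g(v)$ is finite. The set of graph traces of norm one is denoted $T(G)$.
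\end{definition}

A \emph{tracial state} is a positive trace of norm one. If $\tau$ is a tracial state on $C^*(G)$, then $v\mapsto\tau(p_v)$ is a graph trace by the relations, and it has norm one because the $p_V$ form an approximate unit.

\begin{definition}
For projections $p,q$ in a $C^*$-algebra $A$, we write $p\lesssim q$ if $p=xx^*$ and $x^*x\leq q$ for some $x\in A$.
\end{definition}

Let $[p]$ be the class of $p$ in the Murray--von Neumann monoid of projections in matrices over $A$. Here $[p]+[q]=[p\oplus q]$, and $a\leq b$ means that $a+c=b$ for some $c$. Thus $p\lesssim q$ if and only if $[p]\leq[q]$. Whether $\varphi$ is a graph trace or the function $v\mapsto[p_v]$, we have
\begin{align}
\varphi(v)&=\sum_{s(e)=v}\varphi(r(e)) &&\text{if $v$ is regular},\label{add}\\
\varphi(v)&\geq\varphi(w) &&\text{if $v\geq w$}.\label{mono}
\end{align}

Finally, regard $A$ as a right Hilbert $A$-module, and let $A^\infty$ be the direct sum of a countably infinite family of copies of it. The algebras of compact operators on $A$ and $A^\infty$ are isomorphic to $A$ and $A\otimes\K$, respectively \cite{Lan}.

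\section{Stability of graph $C^*$-algebras}\label{stability-sec}

\begin{definition}
For $v\in G^0$ let $L(v):=\{u\in G^0:u\geq v\}$. The vertex $v$ is \emph{left finite} or \emph{left infinite} according as $L(v)$ is finite or infinite. We denote the set of left finite vertices by $\Lambda$. Note that $L(w)\subseteq\Lambda$ for all $w\in\Lambda$.
\end{definition}

\begin{theorem}[Tomforde]\label{main}
For any graph $G$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $C^*(G)$ is stable.
\item[(b)] $C^*(G)$ has neither a nonzero unital quotient nor a tracial state.
\item[(c)] All vertices on loops are left infinite, and $T(G)=\emptyset$.
\item[(d)] All vertices on loops are left infinite, and the only bounded graph trace on $G$ is zero.
\item[(e)] Given $v\in G^0$ and a finite $F\subseteq G^0$, there is a finite $W\subseteq G^0\setminus F$ with $p_v\lesssim p_W$.
\item[(f)] Given a finite $V\subseteq G^0$, there is a finite $W\subseteq G^0\setminus V$ with $p_V\lesssim p_W$.
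\end{enumerate}
\end{theorem}

The proof passes through a condition that takes one half from (c) and the other from (b):
\begin{enumerate}
\item[($*$)] No vertex of $\Lambda$ lies on a loop, and $C^*(G)$ has no tracial state.
\end{enumerate}

\begin{definition}
Let $X$ be a finite set of regular vertices, none of which lies on a loop. An \emph{$X$-path} is a path that ends outside $X$ and all of whose edges have their source in $X$. In particular, each vertex outside $X$ is an $X$-path of length zero. For $S\subseteq G^0$ and $w\in G^0$, let $N_X(S,w)$ be the number of $X$-paths that begin in $S$ and end at $w$.
\end{definition}

There are only finitely many $X$-paths of positive length, since their edges lie in the finite set $s^{-1}(X)$ and their lengths are at most $|X|$. If $\varphi$ satisfies \eqref{add}, then for every finite $S\subseteq G^0$
\begin{equation}\label{expand}
\sum_{v\in S}\varphi(v)=\sum_{w\in G^0}N_X(S,w)\,\varphi(w).
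\end{equation}
Indeed, apply \eqref{add} to each term on the left whose vertex lies in $X$, and repeat. This stops after at most $|X|$ rounds and leaves one term $\varphi(r(\alpha))$ for each $X$-path $\alpha$ beginning in $S$. For a graph trace, summing over singletons shows that \eqref{expand} also holds for infinite $S$.

\begin{lemma}\label{count}
Assume $(*)$. Then every vertex of $\Lambda$ is regular, and for each finite $V\subseteq G^0$ there is a finite $X\subseteq\Lambda$ such that
\begin{equation}\label{half}
N_X(V,w)\leq N_X(G^0\setminus V,w)\qquad\text{for all }w\in\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Let $X\subseteq\Lambda$ be a finite set of regular vertices and let $w\in\Lambda\setminus X$. Let $H_{X,w}$ be the Hilbert space with orthonormal basis $\{\delta_\alpha\}$ indexed by the $X$-paths ending at $w$. It is finite-dimensional and contains $\delta_w$. Let $P_u$ be the projection onto the span of $\{\delta_\alpha:s(\alpha)=u\}$, and put
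$$
S_e\delta_\alpha:=\begin{cases}\delta_{e\alpha}&\text{if $s(e)\in X$ and $r(e)=s(\alpha)$,}\\ 0&\text{otherwise.}\end{cases}
$$
The $P_u$ are mutually orthogonal, and $S_e$ is a partial isometry whose range is spanned by the basis paths with first edge $e$. So these ranges are mutually orthogonal and (CK2) holds. Moreover,
\begin{equation}\label{relations}
\begin{aligned}
&\text{(CK1) holds at $e$ if $s(e)\in X$ or $r(e)\notin L(w)$;}\\
&\text{(CK3) holds at a regular vertex $u$ if $u\in X$ or $u\notin L(w)$.}
\end{aligned}
\end{equation}
In each line the first case follows from the definitions, since an $X$-path beginning in $X$ has a first edge. In the second case both sides of the relation are zero.

Suppose that $\Lambda$ contains a singular vertex. Choose one, $w$, with $|L(w)|$ least, and put $X:=L(w)\setminus\{w\}$. As $w$ is on no loop, $r(e)\in L(w)$ implies $s(e)\in X$. Hence each $u\in X$ has $L(u)\subseteq X$, and is regular by minimality. Since (CK3) is not required at $w$, \eqref{relations} shows that $\{S_e,P_u\}$ is a Cuntz--Krieger $G$-family. So $C^*(G)$ has a nonzero finite-dimensional representation, and therefore a tracial state, contrary to $(*)$.

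Now suppose that, for some finite $V$, no finite $X\subseteq\Lambda$ satisfies \eqref{half}. Take finite sets $X_1\subseteq X_2\subseteq\cdots$ with union $\Lambda$, and choose $w_n\in\Lambda$ at which the inequality fails for $X_n$. Some $X_n$-path ends at $w_n$, so $w_n\notin X_n$. Let $S_e^n,P_u^n$ be the above operators in $B_n:=B(H_{X_n,w_n})$. More than half of the basis paths begin in $V$, so the normalized trace of $B_n$ satisfies
$$
\operatorname{tr}_n\Big(\sum_{v\in V}P_v^n\Big)>\frac12 .
$$
A vertex in $\Lambda$ belongs to $X_n$ for all large $n$. A vertex outside $\Lambda$ belongs to no $L(w_n)$, and neither does the range of any edge it emits. By \eqref{relations}, each Cuntz--Krieger relation therefore holds for all large $n$. Thus the sequences $(S_e^n)_n$ and $(P_u^n)_n$ define a $*$-homomorphism
$$
C^*(G)\longrightarrow \prod_n B_n\Big/\bigoplus_n B_n .
$$
Compose it with the tracial state $(b_n)\mapsto\lim_\omega\operatorname{tr}_n(b_n)$, where $\omega$ is a free ultrafilter on $\N$. We obtain a bounded positive trace $\tau$ on $C^*(G)$ with $\tau(p_V)\geq\frac12$. Normalizing $\tau$ contradicts $(*)$.
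\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove the two cycles
$$
(*)\Rightarrow\text{(d)}\Rightarrow\text{(c)}\Rightarrow(*)
\qquad\text{and}\qquad
(*)\Rightarrow\text{(f)}\Rightarrow\text{(e)}\Rightarrow\text{(a)}\Rightarrow\text{(b)}\Rightarrow(*).
$$

\noindent $(*)\Longrightarrow$ (d): Let $g$ be a bounded graph trace. By \eqref{mono}, it vanishes at every left infinite vertex. So \eqref{expand} and Lemma~\ref{count} give
$$
\sum_{v\in V}g(v)\leq\sum_{v\notin V}g(v)
$$
for every finite $V$. As $V$ increases to $G^0$, the left side tends to $\|g\|$ and the right side to $0$. Hence $g=0$.
\medskip

\noindent (d) $\Longrightarrow$ (c) $\Longrightarrow(*)$: An element of $T(G)$ is a nonzero bounded graph trace, and a tracial state induces an element of $T(G)$.
\medskip

\noindent $(*)\Longrightarrow$ (f): Given $V$, choose $X$ as in Lemma~\ref{count}. By \eqref{expand},
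$$
[p_V]=\sum_{w\in\Lambda}N_X(V,w)[p_w]+\sum_{i=1}^m[p_{y_i}],
$$
where the $y_i$ are left infinite vertices, possibly repeated. Let $U$ be the union of the sets $L(w)\setminus V$ over the finitely many $w\in\Lambda$ with $N_X(V,w)\neq0$. Then $U$ is finite, and \eqref{half} gives $N_X(V,w)\leq N_X(U,w)$ for all $w\in\Lambda$. By \eqref{expand} again, the first sum is at most $[p_U]$. Each $L(y_i)$ is infinite, so we can pick distinct vertices $z_i\in L(y_i)\setminus(U\cup V)$, and $[p_{y_i}]\leq[p_{z_i}]$ by \eqref{mono}. The set $W:=U\cup\{z_1,\ldots,z_m\}$ is disjoint from $V$ and satisfies $[p_V]\leq[p_W]$.
\medskip

\noindent (f) $\Longrightarrow$ (e): Take $V:=F\cup\{v\}$.
\medskip

\noindent (e) $\Longrightarrow$ (a): Put $A:=C^*(G)$. Since the $p_V$ form an approximate unit, $A\cong\bigoplus_{v\in G^0}p_vA$ as Hilbert modules. Enumerate $G^0\times\N$ and apply (e) repeatedly to get pairwise disjoint finite sets $W_{v,n}$ with $p_v\lesssim p_{W_{v,n}}$. Then $p_vA$ is isomorphic to an orthogonal summand of $p_{W_{v,n}}A=\bigoplus_{w\in W_{v,n}}p_wA$. Summing over $(v,n)$, we see that $A^\infty\cong\bigoplus_{v,n}p_vA$ is isomorphic to an orthogonal summand of $A$, say $A\cong A^\infty\oplus Y$. Therefore
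$$
A\cong A^\infty\oplus Y\cong A^\infty\oplus A^\infty\oplus Y\cong A^\infty\oplus A\cong A^\infty .
$$
Passing to compact operators gives $A\cong A\otimes\K$ as $C^*$-algebras.
\medskip

\noindent (a) $\Longrightarrow$ (b): This is well known for every stable $C^*$-algebra $A$, and we recall the reason. Isometries on $\ell^2(\N)$ with mutually orthogonal ranges give isometries $t_1,t_2,\ldots$ in the multiplier algebra of $A\cong A\otimes\K$, with mutually orthogonal ranges and with $t_n^*a\to0$ for all $a\in A$. A tracial state $\tau$ would satisfy $k\tau(a)=\tau(\sum_{n=1}^kt_nat_n^*)\leq\|a\|$ for all $k$ and all $a\geq0$, forcing $\tau=0$. A surjection $\pi$ onto a nonzero unital $C^*$-algebra would extend to multipliers, and any $a$ with $\pi(a)=1$ would give $1=\|\pi(t_n)^*\|=\|\pi(t_n^*a)\|\to0$.
\medskip

\noindent (b) $\Longrightarrow(*)$: Suppose that $v\in\Lambda$ lies on a loop. Let $E$ be the subgraph with vertex set $L(v)$ and edge set $r^{-1}(L(v))$. Every vertex of $E$ emits an edge of $E$, so a vertex of $E$ that is regular in $G$ is regular in $E$. Hence the generating family of $C^*(E)$, extended by zero on the other vertices and edges, is a Cuntz--Krieger $G$-family. This makes $C^*(E)$ a quotient of $C^*(G)$. It is nonzero and unital because $L(v)$ is nonempty and finite, contrary to (b).
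\end{proof}

\section{A path-counting test for stability}\label{counting-sec}

The proof gives one more equivalent condition, which mentions neither traces nor projections.

\begin{corollary}
The algebra $C^*(G)$ is stable if and only if every left finite vertex is regular and lies on no loop, and for each finite $V\subseteq G^0$ some finite $X\subseteq\Lambda$ satisfies \eqref{half}.
\end{corollary}

\begin{proof}
Stability implies $(*)$, and hence these conditions by Lemma~\ref{count}. Conversely, they are all that was used to derive (f).
\end{proof}

When $\Lambda$ is empty the conditions hold trivially. This recovers the fact that $C^*(G)$ is stable if all vertices are left infinite \cite[Corollary~3.3]{Tom}.

\begin{example}
Let $G$ have vertices $v_1,v_2,\ldots$, with $k\geq1$ edges from each $v_i$ to $v_{i+1}$ and no other edges. All vertices are regular and left finite. Let $V\subseteq X=\{v_1,\ldots,v_n\}$. Every $X$-path beginning in $V$ ends at $v_{n+1}$, and $N_X(\{v_i\},v_{n+1})=k^{n+1-i}$ for $i\leq n+1$.

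If $k=1$, then \eqref{half} reduces to $|V|\leq n+1-|V|$. This holds for large $n$, so $C^*(G)$ is stable. If $k\geq2$, then among the $X$-paths ending at $v_{n+1}$, the proportion that begin at $v_i$ tends to $(k-1)k^{-i}$. These limits are the values $\tau(p_{v_i})$ of the trace constructed in Lemma~\ref{count}, and $C^*(G)$ is not stable.
\end{example}

\end{document}
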